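# Heavy Baryon Correlators beyond Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The QCD sum rules for the heavy baryons $\Lambda_Q$ and $\Sigma_Q$ are known at order $\alpha_s$. We calculate the terms $\alpha_s^mN_f^{m-1}$, for every $m$, in the anomalous dimensions of the baryonic currents and in the Wilson coefficients of the unit operator and of the quark condensate. The results are given by explicit generating functions. In the large-$\beta_0$ limit, most of the large radiative correction is a shift of the heavy quark mass. We also obtain the complete $O(\alpha_s)$ correction to the perturbative term in the sum rule for the $\Lambda_Q$ Isgur–Wise function.

## 1 Introduction

In Heavy Quark Effective Theory (HQET) a heavy baryon is characterized by its binding energy, the residues of its currents and its Isgur–Wise function. All of these can be estimated from QCD sum rules [1]. The two-loop anomalous dimensions of the currents were found in [2], and the $O(\alpha_s)$ corrections to the first two Wilson coefficients in [3, 4]. These results are summarized in [5].

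The correction to the leading spectral density is about 100%. Ref. [3] asked why it is so large and how large the $\alpha_s^2$ term is. To our knowledge no higher-order term has been calculated since, although the heavy meson correlator is now known to four loops [6, 7]. In the sum rule for the baryonic Isgur–Wise function, radiative corrections have been omitted in the expectation that they cancel [8].

Here we extend the anomalous dimensions and both Wilson coefficients to all orders in $\beta_0\alpha_s$, and the Isgur–Wise sum rule to order $\alpha_s$. The method combines two known ideas. One is to assemble a multiquark correlator in coordinate space from corrections to pairs of lines [9]. The other is the summation of quark-loop chains [10, 11]. Some of the pair functions are known from meson correlators: the heavy–light one [7, 12], the vector one [11, 13], the scalar one [14], and the anomalous dimensions [15]. We derive them together with the remaining ones.

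## 2 Currents and anomalous dimensions

The currents are $J=[q^{iT}C\Gamma t_Fq^j]\Gamma'Q^k\epsilon_{ijk}$, with a flavour matrix $t_F$ and massless light quarks. We use the $\overline{\rm MS}$ scheme with $d=4-2\epsilon=2\nu$. The matrix $\gamma_5$ anticommutes and drops out of the calculation. Apart from $\gamma_5$, let $\Gamma$ contain $n$ Dirac matrices, $p$ of them spatial.

| Current | $\Gamma$ | $n$ | $p$ | $s$ |
|---|---|---|---|---|
| $\Lambda1$ | $\gamma_5$ | 0 | 0 | $+1$ |
| $\Lambda2$ | $\gamma_5\gamma_0$ | 1 | 0 | $-1$ |
| $\Sigma1$ | $\vec\gamma$ | 1 | 1 | $+1$ |
| $\Sigma2$ | $\gamma_0\vec\gamma$ | 2 | 1 | $-1$ |

We work in Euclidean space, where $e$ is the unit vector along the heavy quark velocity and $i,k$ label spatial directions. Then

$$\not e\,\Gamma\not e=(-1)^ns\,\Gamma,\qquad \gamma_i\Gamma\gamma_i=(-1)^n\eta\,\Gamma,\qquad \eta=d-1-2p,\qquad \eta+s=d-2n. \tag{1}$$

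Put $a=\alpha_s(\mu)/4\pi$, $\beta_0=11-\frac23N_f$, $b=\beta_0a$ and $C_F=4/3$. We keep the first order in $1/\beta_0$ at fixed $b$. This determines the terms $\alpha_s^mN_f^{m-1}$ of QCD exactly.

In Section 3 we show that the anomalous dimensions $\gamma_J=d\ln Z_J/d\ln\mu$ are

$$\gamma_J=-C_Fa\,\Psi_J(b),\qquad \Psi_J(b)=\big[n^2-4n+6+2(2-n)b\big]\,\phi(b), \tag{2}$$

$$\phi(b)=\frac{\Gamma(4+2b)}{3\,\Gamma(1-b)\Gamma^2(2+b)\Gamma(3+b)}=1+\frac b6-\frac{13}{12}b^2+\Big(\frac{15}8-2\zeta_3\Big)b^3+\dots$$

For $n=0,1,2$ the $a^2N_f$ coefficients are $\frac{40}9,\frac{20}9,\frac8{27}$, in agreement with [2]. The three-loop $a^3N_f^2$ coefficients are $\frac{280}{81},\frac{140}{81},\frac{104}{81}$.

## 3 Correlator of two baryonic currents

We write the scalar correlator at separation $x=\tau e$ as $P(\tau)=\int_0^\infty d\omega\,\rho(\omega)e^{-\omega\tau}$. At lowest order, the diagonal correlators $\langle J_1\bar J_1\rangle$, $\langle J_2\bar J_2\rangle$ and the nondiagonal one $\langle J_1\bar J_2\rangle$ have [5]

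$$\rho_0=\frac{\omega^5}{20\pi^4}\quad(k=6),\qquad \rho_3=-\frac{\langle\bar qq\rangle\,\omega^2}{\pi^2}\quad(k=3),$$

respectively, where $P\propto\tau^{-k}$.

**Reduction to pairs.** The terms $\alpha_s^mN_f^{m-1}$ come from a single gluon line carrying $m-1$ quark loops. On the colour state $\epsilon_{ijk}$, the generators of any two lines satisfy $T_i\cdot T_j=-C_F/2$.

Let $\delta_{ij}$ be the relative correction to a pair of lines. It consists of their two self-energies and of the exchange between them, taken with the meson colour factor $-C_F$. Each line belongs to two pairs, so the relative correction to the baryon correlator is

$$\delta=\tfrac12\big(\delta_{Qq_1}+\delta_{Qq_2}+\delta_{q_1q_2}\big). \tag{3}$$

Each $\delta_{ij}$ is gauge invariant. We may therefore use the gluon propagator $\delta_{\mu\nu}/(k^2)^{1+\lambda}$, with $\lambda=(m-1)\epsilon$. Put $u=\lambda+\epsilon$, and write every correction as $C_F\mathcal N\,G(\epsilon,u)/u$, where

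$$\mathcal N=\frac{g_0^2}{(4\pi)^\nu}\Big(\frac\tau2\Big)^{2u}\frac{\Gamma(1-u)}{\Gamma(1+\lambda)}.$$

Subgraph divergences give only the displayed pole $1/u$, so $G$ is regular at the origin. We abbreviate $G(u)=G(0,u)$.

**Summation of the chain.** We follow [10, 11]. Define

$$\Omega(\epsilon)=6e^{\gamma_E\epsilon}\,\frac{\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}=1+\tfrac53\epsilon+\dots$$

After coupling renormalization the sum over chains is

$$\frac{C_F}{\beta_0}\sum_{m\ge1}\frac{F(\epsilon,m\epsilon)}m\Big(\frac b{b+\epsilon}\Big)^m,\qquad F(\epsilon,u)=\Big(\frac{\mu\tau}2\Big)^{2u}e^{\gamma_E\epsilon}\,\Omega^{u/\epsilon-1}\frac{\Gamma(1-u)}{\Gamma(1+\lambda)}\,G(\epsilon,u).$$

Expand $F$ in $u$. The term $u^0$ gives $F(\epsilon,0)\ln(1+b/\epsilon)$. For $j\ge1$, the term $u^j$ gives $(j-1)!\,b^j+O(\epsilon)$ times its coefficient. Only two limits of $G$ are therefore needed, $G(\epsilon,0)$ and $G(0,u)$. Put

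$$\Psi(b)=F(-b,0)=\tfrac12(1+b)(2+b)\,\phi(b)\,G(-b,0)=\sum_m\psi_mb^m. \tag{4}$$

The simple pole gives the anomalous dimension $-2C_Fa\Psi(b)$ of the correlator. In the finite part we pass to the spectral density by $\tau^{2u-k}\to\omega^{k-1-2u}/\Gamma(k-2u)$. This yields

$$\rho(\omega,\mu)=\rho_{\rm LO}(\omega)\Big[1+C_Fa\sum_{m\ge1}r_m\,b^{m-1}\Big],\qquad r_m=\frac{R^{(m)}(0)-\psi_m}{m}, \tag{5}$$

$$R(u)=\Big(\frac{\mu e^{5/6}}{2\omega}\Big)^{2u}\frac{\Gamma(k)\,\Gamma(1-u)}{\Gamma(k-2u)\,\Gamma(1+u)}\,G(u).$$

**Feynman rules.** Set $\tau=1$ and $\bar z=x-z$. Let $\Delta$ be the massless scalar propagator and $S=-\not\partial\Delta$ the quark propagator. The gluon propagator is $g_0^2D(z)=4\mathcal N(z^2)^{u-1}$. The heavy and light lines couple to the gluon through

$$j^Q_\mu=x_\mu\int_0^1d\alpha\,\delta(z-\alpha x),\qquad j_\mu=S(x)^{-1}S(\bar z)\gamma_\mu S(z).$$

An exchange contributes $C_Fg_0^2\int dz\,dz'\,j_\mu(z)\otimes j'_\mu(z')\,D(z-z')$. Integrals are defined by analytic continuation in $u$.

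Every one-loop convolution follows from

$$\partial^2\big[Y_l(z)(z^2)^{t+1}\big]=4(t+1)(t+l+\nu)\,Y_l(z)(z^2)^t, \tag{6}$$

where $Y_l$ is a harmonic polynomial of degree $l$. In particular,

$$g_0^2(\Delta*D)(z)=-\frac{\mathcal N(z^2)^u}{u(1+\lambda)}. \tag{7}$$

The heavy self-energy is $-4\mathcal N\int_0^1d\alpha\,(1-\alpha)\alpha^{2u-2}$. The light one is $(d-2)g_0^2\,\partial^{-2}(SD)$, divided by $S(x)$. Hence

$$G_Q=\frac2{1-2u},\qquad G_q=-\frac{d-2}{\nu-u}. \tag{8}$$

**The limit $u\to0$.** The pole of an exchange diagram comes from the two end points. Near $z=0$ one has $j_\mu\to\gamma_\mu S(z)$.

By (7), each end of the heavy–light exchange contributes $1/(1-\epsilon)$ to $G$. Each end of the light–light exchange gives

$$\frac{g_0^2}{d}\,\gamma_\mu\gamma_\alpha\Gamma\gamma_\alpha\gamma_\mu\int\frac{d^dk}{(2\pi)^d}\frac1{(k^2)^{2+\lambda}},$$

whose ultraviolet pole contributes $(d-2n)^2/[d(1-\epsilon)]$. Adding the self-energies (8),

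$$G^{Qq}(\epsilon,0)=\frac{2(3-2\epsilon)}{(1-\epsilon)(2-\epsilon)},\qquad G^{qq}(\epsilon,0)=\frac{4(1-n)(3-n-2\epsilon)}{(1-\epsilon)(2-\epsilon)}. \tag{9}$$

By (3), $G=G^{Qq}+\frac12G^{qq}$. Inserting this into (4) gives (2).

**The heavy–light pair at $d=4$.** With $\gamma_{ik}=\frac12[\gamma_i,\gamma_k]$, the light current is

$$j_\mu=\frac{(\bar z^2z_\mu+z^2\bar z_\mu)+\not e\,\gamma_i\,(\bar z_\mu z_i+z_\mu\bar z_i-\delta_{\mu i}\,z\cdot\bar z)+\delta_{\mu i}\gamma_{ik}z_k}{2\pi^2z^4\bar z^4}. \tag{10}$$

By rotational symmetry only the first structure couples to the heavy line. It equals $(z^{-2}\partial_\mu\bar z^{-2}-\bar z^{-2}\partial_\mu z^{-2})/4\pi^2$. The exchange is therefore

$$G_{\rm ex}=-\frac u{\pi^2}\int_0^1d\alpha\,(\partial_A+\partial_B)Y\Big|_{A=\alpha,\ B=1-\alpha},\qquad Y=\int\frac{d^4z\,(z^2)^{u-1}}{(z+Ae)^2(z-Be)^2}.$$

For $A<B$, expansion in Gegenbauer polynomials gives

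$$Y=\frac{\pi^2}u\sum_{l\ge1}(-1)^{l-1}\frac{l\,A^{l-1}}{B^{l+1}}\Big[\frac{B^{2u}}{l-u}-\frac{A^{2u}}{l+u}\Big]=\frac{\pi^2}u(AB)^{u-1}\int_0^{A/B}dt\,\frac{t^{-u}-t^u}{(1+t)^2}.$$

The last form is symmetric in $A$ and $B$, so it holds everywhere. By homogeneity, $\partial_A+\partial_B=4(u-1)+(1-2\alpha)\,d/d\alpha$ on the line $A+B=1$. We integrate by parts, use $Y(0,1)=\pi^2/[u(1-u)]$, and add (8). The result for $H(u)\equiv G^{Qq}(u)$ is

$$H(u)=\frac2{1-2u}-\frac2{2-u}+\frac2{1-u}+2(1-2u)W(u), \tag{11}$$

$$W(u)=\int_0^1d\alpha\,[\alpha(1-\alpha)]^{u-1}\int_0^\alpha d\beta\,\Big[\Big(\frac{1-\beta}\beta\Big)^u-\Big(\frac\beta{1-\beta}\Big)^u\Big].$$

Expanding the integrand gives $W=4\zeta_2u-12\zeta_3u^2+32\zeta_4u^3+\dots$ With this expansion, (11) reproduces the leading-$N_f$ terms of the meson correlator through four loops [7].

**The light–light pair at $d=4$.** The three structures in (10) do not interfere, because no $O(3)$-invariant tensor connects them. Taken on both lines, they act on $\Gamma$ as

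$$\Gamma,\qquad \not e\,\gamma_i\Gamma\gamma_i\not e=s\eta\,\Gamma,\qquad \gamma_{ik}\Gamma\gamma_{ki}=(\eta^2-3)\,\Gamma.$$

Three functions $e_0,e_1,e_2$ of $u$ thus describe all four currents:

$$G^{qq}=e_0-\frac4{2-u}+s\eta\,e_1+(\eta^2-3)\,e_2. \tag{12}$$

To find $e_0$ and $e_2$, consider

$$\Phi=\frac1{\pi^4}\int\frac{d^4z\,d^4z'\,[(z-z')^2]^{u-1}}{(z-x_1)^2(z-x_2)^2(z'-x_3)^2(z'-x_4)^2}.$$

All derivatives below are evaluated at $x_1=x_3=0$, $x_2=x_4=x$. At this point $\Phi=K(u)(x^2)^{u-1}$, where [16]

$$K(u)=8\sum_{l\ge1}\frac{(-1)^{l+1}l}{(l^2-u^2)^2}=\frac{2\sigma(u)}u,\qquad \sigma(u)=\sum_{l\ge1}(-1)^{l+1}\Big[\frac1{(l-u)^2}-\frac1{(l+u)^2}\Big].$$

A shift of the summation index gives $\sigma(u-1)=(1-u)^{-2}-u^{-2}-\sigma(u)$.

The numerators in (10) can be written as derivatives with respect to the $x_i$. Introduce $\hat s=(\partial_1+\partial_2)^2$, $\hat t=(\partial_1+\partial_3)^2$, $\hat m_i=\partial_i^2$ and $\hat M=\sum_i\hat m_i$. Translation invariance, $\sum_i\partial_i=0$, gives

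$$e_0=\frac u4(\partial_1-\partial_2)\cdot(\partial_3-\partial_4)\,\Phi=\frac u4\big(2\hat t+\hat s-\hat M\big)\Phi,$$

$$\begin{aligned}e_2&=\frac u{48}\big[(\partial_1\cdot\partial_3)(\partial_2\cdot\partial_4)-(\partial_1\cdot\partial_4)(\partial_2\cdot\partial_3)\big]\Phi\\&=\frac u{192}\big[\hat M\hat s-\hat s^2-2\hat s\hat t+\hat m_1\hat m_4+\hat m_2\hat m_3-\hat m_1\hat m_3-\hat m_2\hat m_4\big]\Phi.\end{aligned}$$

These operators act simply:

- $\hat t$ is the Laplacian in $x$.
- $\hat s$ replaces $\Phi$ by $4u(u-1)\,\Phi|_{u\to u-1}$.
- $\hat m_i$ contracts a line, so $\hat m_i\Phi=-4/[u(1-u)]$ and $\hat m_1\hat m_4\Phi=\hat m_2\hat m_3\Phi=16$.
- $\hat m_1\hat m_3\Phi$ and $\hat m_2\hat m_4\Phi$ are scaleless and vanish.

Consequently

$$e_0=\frac4{1-u}-u^2(1-u)\big[2K(u)+K(u-1)\big]=\frac2{(1-u)^2}-2u(2-u)\sigma(u), \tag{13}$$

$$3e_2=\frac u2-\frac{u^2}{2-u}+\frac{u^2(1-u)^2(2-u)}4\big[K(u-2)+2K(u-1)\big]. \tag{14}$$

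Current conservation fixes $e_1$. For $n=1$ the light pair is a vector-current correlator, so its correction is proportional to $(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)(x^2)^{u-2}$. The component along $x$ belongs to $\Lambda2$ and the transverse ones to $\Sigma1$. Comparison with the tree term, which has $u=0$, gives

$$G^{qq}_{\Sigma1}=\big(1-\tfrac23u\big)\,G^{qq}_{\Lambda2}.$$

By (12), $G^{qq}_{\Lambda2}+3G^{qq}_{\Sigma1}=4e_0-16/(2-u)$. Therefore

$$V(u)\equiv G^{qq}_{\Lambda2}=\frac4{(2-u)(1-u)^2}-\frac8{(2-u)^2}-4u\,\sigma(u),\qquad e_1=2e_2-\frac u6V. \tag{15}$$

The function $V=3u+(7-12\zeta_3)u^2+\frac{45}4u^3+\dots$ is the coordinate-space form of the Adler function of [11, 13]. Using the shift relation twice, (14) becomes

$$12e_2=6(1-u)-\tfrac12u(1-u)(3-u)V.$$

**Result.** Equations (3) and (12) now give

$$\boxed{\begin{aligned}G_{\Lambda1}&=H+3(1-u)+\tfrac14(1-u)^2(2-u)\,V,\\G_{\Lambda2}&=H+\tfrac12V,\\G_{\Sigma1}&=H+\tfrac16(3-2u)\,V,\\G_{\Sigma2}&=H-(1-u)+\tfrac1{12}(1+u)(2-u)(3-u)\,V.\end{aligned}} \tag{16}$$

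Together with (2) and (5) at $k=6$, these determine the perturbative spectral densities to all orders in $b$.

## 4 Contribution of the quark condensate

In the nondiagonal correlator one light line is cut and ends in two quarks of zero momentum. We label this line $c$. Cutting a quark loop inside the chain gives the trace of an odd number of Dirac matrices and does not contribute. The condensate is a colour singlet, so (3) still holds.

The cut line couples through $j^c_\mu=S(\bar z)\gamma_\mu+\gamma_\mu S(z)$. By (7), its field is

$$g_0^2(D*j^c_\mu)(z)=\frac{2\mathcal N}{1+\lambda}\Big[\not{\bar z}\,\gamma_\mu(\bar z^2)^{u-1}+\gamma_\mu\not z\,(z^2)^{u-1}\Big]. \tag{17}$$

The only self-energy that is not scaleless joins the two halves of the cut line. It equals $d\,g_0^2(\Delta*D)(x)$, so $G_c=-d/(1+\lambda)$. Its infrared pole is absorbed in the renormalization of $\bar qq$.

Integrating (17) along the heavy line gives the exchange $2/(1+\lambda)$. Thus

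$$G^{Qc}=\frac2{1-2u}-\frac{d-2}{1+\lambda}. \tag{18}$$

This reproduces the leading-$N_f$ terms of the mesonic condensate coefficient through $\alpha_s^3$ [6].

For the exchange with the uncut light line, the second term of (17) leads to

$$\not e\int d^dz\,S(\bar z)\,\gamma_\mu\not z\,\Gamma\not z\,\gamma_\mu\,(z^2)^{u-\nu-1}=(\eta+s)\Big[\frac{\eta+s}{2du}-\frac{(d-1)s-\eta}{2d(\nu-u)}\Big]\Gamma.$$

To obtain this we split $z_\alpha z_\beta$ into its trace and traceless parts and applied (1) and (6). The two parts give the two terms in the bracket.

The first term of (17) is the mirror image. It involves the other current, which has the same $\eta$ and the opposite $s$. The sum over $s=\pm1$ is $(\eta^2+1-2u)/[2u(\nu-u)]$. Restoring the prefactor of (17) and adding $G_q+G_c$, we find

$$G^{qc}=\frac{\eta^2-(d-1)^2}{(1+\lambda)(\nu-u)}=-\frac{4p(d-1-p)}{(1+\lambda)(\nu-u)}. \tag{19}$$

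This vanishes for $p=0$, as the chiral Ward identity requires.

The baryon function is $\frac12(G^{Qq}+G^{Qc}+G^{qc})$. Labelling the nondiagonal correlators by "12", we obtain

$$\boxed{\begin{aligned}G_{\Lambda12}&=\frac H2+\frac{3u}{(1-2u)(1+u)},&\Psi_{\Lambda12}&=\tfrac12(3+2b)\,\phi(b),\\G_{\Sigma12}&=G_{\Lambda12}-\frac4{(1+u)(2-u)},&\Psi_{\Sigma12}&=-\tfrac12(1+2b)\,\phi(b).\end{aligned}} \tag{20}$$

These are to be used in (5) with $k=3$.

As a check, renormalization requires $-2C_Fa\Psi_{12}=\gamma_{J_1}+\gamma_{J_2}-\gamma_{\bar qq}$. With (2) and the known $\gamma_{\bar qq}=-2C_Fa(3+2b)\phi(b)$ [10, 15], this holds for both baryons to all orders in $b$.

## 5 Numerical results

Expanding (5) at $\mu=2\omega$ gives the following coefficients.

| | $r_1$ | $r_2$ | $r_1,\ r_2,\ r_3$ |
|---|---|---|---|
| $\Lambda1$ | $\frac{182}5+8\zeta_2$ | $\frac{51443}{300}+\frac{328}{15}\zeta_2-30\zeta_3$ | 49.6, 171.4, 789 |
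| $\Lambda2$ | $\frac{116}5+8\zeta_2$ | $\frac{25081}{200}+\frac{418}{15}\zeta_2-30\zeta_3$ | 36.4, 135.2, 692 |
| $\Sigma1$ | $\frac{116}5+8\zeta_2$ | $\frac{24881}{200}+\frac{418}{15}\zeta_2-30\zeta_3$ | 36.4, 134.2, 684 |
| $\Sigma2$ | $\frac{302}{15}+8\zeta_2$ | $\frac{98243}{900}+\frac{448}{15}\zeta_2-30\zeta_3$ | 33.3, 122.2, 651 |
| $\Lambda12$ | $\frac{23}2+4\zeta_2$ | $\frac{2665}{48}+\frac{23}3\zeta_2-12\zeta_3$ | 18.1, 53.7, 270 |
| $\Sigma12$ | $\frac{11}2+4\zeta_2$ | $\frac{4463}{144}+\frac{35}3\zeta_2-12\zeta_3$ | 12.1, 35.8, 222 |

All six values of $r_1$ agree with the analytic results of [3–5], which were obtained in momentum space. The coefficients with $m\ge2$ are new. They show, for example, that the equality of the $\Lambda2$ and $\Sigma1$ densities ends at order $\alpha_s^2$.

**Infrared renormalons.** These provide a check beyond fixed order. Analytic continuation of (11) and (15) gives $H(1)=H(2)=V(1)=0$ and $V(2)=-6$. The factor $\Gamma(1-u)$ in $R(u)$ then produces the following poles.

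- The diagonal correlators have no pole at $u=1$, in accordance with the absence of an operator of dimension two.
- Their residues at $u=2$ are proportional to $G(2)=-3,-3,1,1$. This matches the gluon condensate coefficient, which is proportional to $c=1$ for $\Lambda_Q$ and $c=-\frac13$ for $\Sigma_Q$ [5].
- The nondiagonal residues at $u=1$ are proportional to $G(1)=-\frac32,-\frac72$. This matches the mixed condensate coefficient, which is proportional to $1-c/2$ [5].

**Origin of the large corrections.** All six functions $G$ contain the pole $2/(1-2u)$. As for mesons [12], it arises because $\omega$ is measured from the pole mass.

Let us measure $\omega$ from the potential-subtracted mass $m_Q-\delta m$ [17] instead. In our limit

$$\delta m=4C_Fa\,\mu_f\sum_{j\ge0}b^j\,\frac{d^j}{du^j}\frac{(\mu e^{5/6}/\mu_f)^{2u}}{1-2u}\bigg|_{u=0}.$$

The density acquires the relative correction $-(k-1)\,\delta m/\omega$. This amounts to

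$$R(u)\ \to\ R(u)-4(k-1)\frac{\mu_f}\omega\,\frac u{1-2u}\Big(\frac{\mu e^{5/6}}{\mu_f}\Big)^{2u},$$

and the pole at $u=\frac12$ cancels for every $\mu_f$.

At the point $\mu_f=\mu=2\omega$, the coefficients $(r_1,r_2,r_3)$ decrease by $8(k-1)\,(1,\frac{11}3,\frac{157}9)$. For $\alpha_s=0.3$ and $\beta_0=9$, the series for $\rho/\rho_{\rm LO}$ are:

| | Pole mass | Subtracted mass |
|---|---|---|
| $\Lambda1$ | $1+1.58+1.17+1.16$ | $1+0.30+0.17+0.13$ |
| $\Lambda2$ | $1+1.16+0.92+1.02$ | $1-0.12-0.08-0.01$ |
| $\Lambda12$ | $1+0.58+0.37+0.40$ | $1+0.07-0.03-0.01$ |

In this limit the pole-mass series shows no useful convergence. Most of each term is a mass shift, magnified by the power $\omega^{k-1}$. The magnification is 5 in the diagonal case and 2 in the nondiagonal one, which accounts for the smaller nondiagonal correction noted in [4].

These numbers are only indicative for real QCD. The replacement $-\frac23N_f\to\beta_0$ is an estimate, and it works poorly for the meson correlator [7]. Terms quadratic in $\delta m$ are of order $1/\beta_0^2$ but are not numerically small. We therefore do not refit the masses and residues.

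## 6 The Isgur–Wise function

In the three-point correlator for $\Lambda_b\to\Lambda_c$, the heavy line runs first along $v$ and then along $v'$. Put $y=v\cdot v'$. As in [8, 18], we integrate over the difference of the two energies and apply duality to their mean $\omega$:

$$\tfrac12F_\Lambda^2\,\xi(y,\mu)\,e^{-E_\Lambda/T}=\int_0^{E_C}d\omega\,\rho(\omega,y)\,e^{-\omega/T}+\text{condensate terms}.$$

Here $F_\Lambda$ is the residue, $E_\Lambda$ the binding energy, $T$ the Borel parameter and $E_C$ the continuum threshold.

The density $\rho(\omega,y)$ is the inverse Laplace transform of the correlator in which both segments have length $\tau/2$. The light quarks then propagate over $x=\tau(v+v')/2$, with $x^2=\tau^2(1+y)/2$. At lowest order this gives the factor $[2/(1+y)]^3$ for either current. Equation (3) applies unchanged.

*Heavy–light pairs.* For segments of lengths $t_1,t_2$, charge conjugation gives the gauge-invariant light propagator the form $f(t_1,t_2)\not v+f(t_2,t_1)\not v'$. At $t_1=t_2$ this is proportional to $\not x$. Its relative correction is therefore the same number as for mesons, which was calculated in [19] (see also [20]). With $L=\ln(\mu\tau e^{\gamma_E}/2)$, Eqs. (19), (49) and (51) of [19] state that

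$$\delta_{Qq}(y)-\delta_{Qq}(1)=\frac{\alpha_s}\pi\Big[c_{\rm pert}(y)-\gamma(y)\big(L-\tfrac32\big)\Big],\qquad \gamma(y)=\tfrac43\big(\theta\coth\theta-1\big),$$

$$c_{\rm pert}=\frac{\gamma(y)}2\Big[4\ln2-3+\ln\frac{1+y}2\Big]-\frac43\big[y\,h(y)-1\big]+\ln\frac{1+y}2+\frac23\theta^2,$$

where $y=\cosh\theta$ and

$$h(y)=\frac{{\rm Li}_2(1-e^{-2\theta})-{\rm Li}_2(1-e^{-\theta})+\frac34\theta^2}{\sinh\theta}.$$

*Light–light pair.* This pair depends on $x$ only. By (9), its $O(\alpha_s)$ correction is $2C_Fa(1-n)(3-n)\ln(\mu^2x^2)$ plus a constant. For $\Lambda2$, the components of $v$ and $v'$ both along and transverse to $x$ enter. They receive the same correction at this order, because $r_1$ is the same for $\Lambda2$ and $\Sigma1$. So the pair adds $(\alpha_s/\pi)\ln\frac{1+y}2$ to $\delta(y)-\delta(1)$ for $\Lambda1$, and nothing for $\Lambda2$.

The inverse Laplace transform of $\tau^{-6}L$ replaces $L$ by $\ln(\mu/2\omega)+\frac{137}{60}$. We obtain, with the full colour dependence at this order,

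$$\boxed{\rho(\omega,y)=\Big(\frac2{1+y}\Big)^3\frac{\omega^5}{20\pi^4}\Big\{1+\frac{\alpha_s}\pi\Big[\frac{r_1}3+c_{\rm pert}(y)-\gamma(y)\Big(\ln\frac\mu{2\omega}+\frac{47}{60}\Big)+\delta_{n0}\ln\frac{1+y}2\Big]\Big\}.} \tag{21}$$

Here $r_1$ is the tabulated value plus $2(n^2-4n+6)\ln(\mu/2\omega)$.

Since $\gamma'(1)=\frac89$ and $c'_{\rm pert}(1)=\frac{16}9\ln2-\frac{49}{54}$, the slope of the perturbative term is

$$-\frac{\partial\ln\rho}{\partial y}\Big|_{y=1}=\frac32+\frac{\alpha_s}\pi\Big[\frac89\ln\frac\mu{2\omega}+\frac{433}{270}-\frac{16}9\ln2-\frac{\delta_{n0}}2\Big]. \tag{22}$$

The constant in the bracket is $-0.13$ for $\Lambda1$ and $0.37$ for $\Lambda2$. At $\mu=2\omega$ and $\alpha_s=0.3$, the slope changes by only $-0.01$ and $+0.04$, respectively. This establishes, for the perturbative term, the cancellation anticipated in [8].

## 7 Conclusions

Equations (2), (5), (16) and (20) give the exact $\alpha_s^mN_f^{m-1}$ terms, for all $m$, of the anomalous dimensions and of the first two Wilson coefficients for the ground-state heavy baryons. They contain the $O(\alpha_s)$ Wilson coefficients of [3–5] as their first terms. Their renormalon residues match the known dependence of the condensate terms on the current. In the large-$\beta_0$ limit the large corrections are mainly due to the use of the pole mass. Equation (21) brings the perturbative part of the Isgur–Wise sum rule to next-to-leading order.

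We have not calculated the $N_f$-independent part of the $\alpha_s^2$ correction. It involves gluon exchanges among all three lines and does not follow from (3).
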